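\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Modified algebraic Bethe ansatz by partial fractions]
{Modified algebraic Bethe ansatz for the open XXZ chain:\\
a proof by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avan, Belliard, Grosjean and Pimenta
on the off-shell Bethe vectors of the XXZ spin-$\frac12$ chain with two generic
boundaries. The whole off-shell equation, inhomogeneous term included, is the
partial fraction expansion of one vector-valued rational function. The proof
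needs no separation of variables basis and no exchange relation between
diagonal and creation operators.
\end{abstract}

\maketitle

\section{Introduction}

The XXZ chain on a segment remains integrable when its boundary fields are not
parallel \cite{Skl,dVGR}, but the total spin is then no longer conserved.
A gauge transformation restores the usual algebraic Bethe ansatz if the two
boundaries obey a constraint \cite{CLSW}. Without the constraint, the spectrum
is described by a T-Q equation with an inhomogeneous term. This equation was
found by the {\it off-diagonal Bethe ansatz} (ODBA) \cite{CYSW} and recovered
by {\it separation of variables} (SoV) \cite{FKN,KMN}.

The {\it modified algebraic Bethe ansatz} (MABA) \cite{BC,Bel,BP} provides the
corresponding Bethe vectors. For two generic boundaries, the action of the
transfer matrix on these vectors was conjectured by Belliard and Pimenta
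\cite{BP}. The on-shell vectors were obtained in \cite{ZLCYSW}, and the full
off-shell equation was proved by Avan, Belliard, Grosjean and Pimenta
\cite{ABGP}.

That proof has two stages. First, dynamical operators $\mathscr A$ and
$\mathscr D$ are commuted through a string of $N$ creation operators, which
leaves an extra string of length $N+1$. Then this string is reduced by
projecting it on the SoV basis of \cite{FKN}. For related models, Cramp\'e
\cite{Cra1,Cra2} and Belliard, Slavnov and Vallet \cite{BSV} perform the second
stage by summing the residues of a function that contains the inverse of the
creation operator. They still need the first stage.

We borrow this use of the inverse, and apply it to the off-shell equation
itself. One argument then replaces both stages. Let $t(u)$ be the transfer
matrix, $\Lambda^N(u)$ the expected eigenvalue, $B(u)$ the creation operator
and $\ket\Phi$ the Bethe vector. Up to a scalar factor, we consider
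\[
Z=B(u)^{-1}\big(t(u)-\Lambda^N(u)\big)\ket\Phi
\]
and make three observations:
\begin{itemize}
\item $Z$ vanishes at infinity. This is where the coefficient of the
inhomogeneous term enters.
\item $Z$ has no pole at the zeros of $\det B(u)$. By symmetry it suffices to
check one zero, and there an $R$-matrix reduces to a permutation.
\item The only poles of $Z$ are the Bethe roots, and their polar parts are the
unwanted terms.
\end{itemize}

Section \ref{sT} fixes the notation. Section \ref{sB} establishes what we need
about the highest weight vector and the creation operator. The results of
\cite{ABGP} are stated in section \ref{sM} and proved in section \ref{sP}.
Section \ref{sC} compares the argument with earlier ones, and section
\ref{sCon} concludes. A few identities between $2\times2$ and $4\times4$
matrices are verified in appendix \ref{App}.

\section{Transfer matrix and gauge vectors}\label{sT}

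We keep the conventions of \cite{ABGP}. Put
\[
b(u)=\frac{u-u^{-1}}{q-q^{-1}},\qquad c(u)=u^2-u^{-2},\qquad
\hat u=q^{-1}u^{-1},\qquad
x=x(u)=\frac{qu^2+q^{-1}u^{-2}}{(q-q^{-1})^2}.
\]
A rational function of $u$ is a rational function of $x$ if and only if it is
invariant under $u\to-u$ and $u\to\hat u$. We have $c(\hat u)=-c(qu)$ and
\[
x(u)-x(w)=b(u/w)b(quw),\qquad
c(u)c(qu)=(q-q^{-1})^4\big(x-x(1)\big)\big(x-x(\ii)\big).
\]
The model is built from the matrices
\begin{gather*}
R(u)=\begin{pmatrix}b(qu)&0&0&0\\0&b(u)&1&0\\0&1&b(u)&0\\0&0&0&b(qu)
\end{pmatrix},\\
K^-(u)=\begin{pmatrix}k^-(u)&\tau^2c(u)\\ \tilde\tau^2c(u)&k^-(u^{-1})
\end{pmatrix},\qquad
K^+(u)=\begin{pmatrix}k^+(qu)&\tilde\kappa^2c(qu)\\ \kappa^2c(qu)&k^+(\hat u)
\end{pmatrix},
\end{gather*}
where $k^-(u)=\nu_-u+\nu_+u^{-1}$, $k^+(u)=\epsilon_+u+\epsilon_-u^{-1}$ and
\begin{align*}
\nu_-&=\ii\tau\tilde\tau\big(\mu/\tilde\mu+\tilde\mu/\mu\big),&
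\nu_+&=\ii\tau\tilde\tau\big(\mu\tilde\mu+1/(\mu\tilde\mu)\big),\\
\epsilon_-&=\ii\kappa\tilde\kappa\big(\xi/\tilde\xi+\tilde\xi/\xi\big),&
\epsilon_+&=\ii\kappa\tilde\kappa\big(\xi\tilde\xi+1/(\xi\tilde\xi)\big).
\end{align*}
Let $\cH=(\CC^2)^{\otimes N}$, let $a$ label an auxiliary copy of $\CC^2$, and
let $\bar v=(v_1,\dots,v_N)$ be the inhomogeneities. The monodromy and
transfer matrices are
\begin{gather*}
K_a(u)=R_{a1}(u/v_1)\cdots R_{aN}(u/v_N)K^-_a(u)R_{aN}(uv_N)\cdots
R_{a1}(uv_1),\\
t(u)=\tr_a\big(K_a^+(u)K_a(u)\big).
\end{gather*}
A prime always refers to the shorter chain on the sites $2,\dots,N$. Thus
\begin{equation}\label{rec}
K_a(u)=R_{a1}(u/v_1)K'_a(u)R_{a1}(uv_1).
\end{equation}

We take two facts from the literature. They are the Yang--Baxter equation
\cite{Bax},
\begin{equation}\label{YB}
R_{12}(u/w)R_{13}(u)R_{23}(w)=R_{23}(w)R_{13}(u)R_{12}(u/w),
\end{equation}
and the reflection equation \cite{Skl,dVGR}, valid for every length $N\ge0$,
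\begin{equation}\label{RE}
R_{ab}(u/w)K_a(u)R_{ab}(uw)K_b(w)=K_b(w)R_{ab}(uw)K_a(u)R_{ab}(u/w).
\end{equation}
By inspection, $R_{ab}=R_{ba}$, $R(1)$ is the permutation $P$, and
\begin{equation}\label{unit}
R(u)R(u^{-1})=b(qu)b(q/u),\qquad R_{ab}(-u)=-\sigma^z_aR_{ab}(u)\sigma^z_a.
\end{equation}

All parameters are generic in the proofs. The identities of section \ref{sM}
are rational in the parameters, so they then hold wherever their terms are
defined. In particular they hold for the homogeneous chain $v_j=1$.

The monodromy matrix has the same shape as $K^-$. This is familiar from the
$q$-Onsager approach \cite{BK,BS}; we include a proof based on boundary
crossing symmetry \cite{Skl,GZ}.

\begin{prop}\label{Pshape}
There are operator-valued polynomials $W_\pm,G_\pm$ in $x$, of degree at most
$N$, such that
\begin{equation}\label{shape}
K_a(u)=\begin{pmatrix}uW_-+u^{-1}W_+&c(u)G_+\\ c(u)G_-&u^{-1}W_-+uW_+
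\end{pmatrix}_a .
\end{equation}
The coefficients of $x^N$ in $G_+$ and $G_-$ are the scalars $\tau^2$ and
$\tilde\tau^2$.
\end{prop}

\begin{proof}
Formula \eqref{shape} defines four rational functions of $u$. They are even,
since \eqref{unit} gives $K_a(-u)=-\sigma^z_aK_a(u)\sigma^z_a$.
Let $\mathsf s=e_1\otimes e_2-e_2\otimes e_1$ in the spaces $a,b$. Then
\begin{equation}\label{cross}
R_{a1}(u)\,\mathsf s=-R_{b1}(\hat u)\,\mathsf s,\qquad
R_{ab}(qu^2)K_a(u)\,\mathsf s=b(u^2)K_b(\hat u)\,\mathsf s .
\end{equation}
The first relation, and the second for $N=0$, are checked in the appendix.
The second follows for all $N$ by induction, using \eqref{rec} and \eqref{YB}:
\begin{align*}
R_{ab}(qu^2)K_a(u)\,\mathsf s
&=-R_{ab}(qu^2)R_{a1}(u/v_1)R_{b1}(\hat u/v_1)K'_a(u)\,\mathsf s\\
&=-b(u^2)R_{b1}(\hat u/v_1)K'_b(\hat u)R_{a1}(u/v_1)\,\mathsf s
=b(u^2)K_b(\hat u)\,\mathsf s .
\end{align*}
The case $N=0$ is linear in $\nu_\pm,\tau^2,\tilde\tau^2$, so it stays true when
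these constants are replaced by the values of $W_\pm,G_\pm$ at $u$. Comparing
with \eqref{cross} shows that $W_\pm,G_\pm$ are invariant under $u\to\hat u$.

Their poles in $\CC^*$ can only lie at $u^4=1$, and the invariance excludes
these because $q^4\ne1$. Hence they are polynomials in $x$. Finally
$R(u)\sim u(q-q^{-1})^{-1}\operatorname{diag}(q,1,1,q)$ at infinity, so
$K_a(u)=u^2x^N\big(\begin{smallmatrix}0&\tau^2\\
\tilde\tau^2&0\end{smallmatrix}\big)+O(u^{2N+1})$. This gives the degrees and
the leading coefficients.
\end{proof}

Taking the trace, we see that the transfer matrix is a polynomial in $x$:
\begin{multline}\label{tpol}
t(u)=(q-q^{-1})^2x\,(\epsilon_+W_-+\epsilon_-W_+)
+(q+q^{-1})(\epsilon_-W_-+\epsilon_+W_+)\\
+c(u)c(qu)(\kappa^2G_++\tilde\kappa^2G_-).
\end{multline}

We use the gauge vectors of \cite{Bax,CLSW} without normalizing them:
\[
\ket y=\begin{pmatrix}y\\1\end{pmatrix},\qquad \bra y=(1,\,-y),\qquad
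\langle y|w\rangle=w-y .
\]
They satisfy
\begin{align}
R_{ab}(u)\ket y_a\ket{quy}_b&=b(qu)\,\ket{qy}_a\ket{uy}_b,\label{I1}\\
\bra y_a\bra{quy}_b\,R_{ab}(u)&=b(qu)\,\bra{qy}_a\bra{uy}_b,\label{I2}\\
\bra y_a\,R_{ab}(u)\,\ket{uy}_b&=b(u)\,\ket{quy}_b\bra{y/q}_a.\label{I3}
\end{align}
For the two boundaries, set
\begin{gather*}
z=\ii\frac{\tau\mu}{\tilde\tau\tilde\mu},\qquad
\tilde k^-(u)=\ii\tau\tilde\tau(\mu u+\mu^{-1}u^{-1})
(\tilde\mu^{-1}u+\tilde\mu u^{-1}),\\
p=-\ii\frac{\tilde\kappa\tilde\xi}{\kappa\xi},\qquad
\tilde k^+(u)=\ii\kappa\tilde\kappa(\tilde\xi u+\tilde\xi^{-1}u^{-1})
(\xi^{-1}u+\xi u^{-1}).
\end{gather*}
Then
\begin{align}
K^-(u)\ket{zu}&=u\,\tilde k^-(u)\ket{z/u},\label{Im}\\
\bra{pu}_1\tr_a\big(K^+_a(u)R_{a1}(u^2)P_{a1}\big)
&=u\,b(q^2u^2)\,\tilde k^+(u)\bra{p/u}_1.\label{Ip}
\end{align}
Identities \eqref{I1}--\eqref{Ip} are checked in the appendix.

\section{Highest weight vector and modified creation operator}\label{sB}

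Following \cite{CLSW}, let
\[
\ket\Omega=\bigotimes_{j=1}^N\ket{q^{N-j}z/v_j},\qquad
\Lambda(u)=\prod_{j=1}^Nb(qu/v_j)b(quv_j).
\]
Then
\begin{equation}\label{vac}
K_a(u)\ket{q^Nzu}_a\ket\Omega
=u\,\tilde k^-(u)\Lambda(u)\,\ket{q^Nz/u}_a\ket\Omega .
\end{equation}
Indeed, this is \eqref{Im} for $N=0$. For the induction step, apply \eqref{I1}
to each of the two $R$-matrices in \eqref{rec}.

A {\it signed permutation} of $\bar v$ permutes the $v_j$ and inverts some of
them. These operations are realized by the usual intertwiners of the boundary
quantum Knizhnik--Zamolodchikov equations \cite{Che,Vla}.

\begin{prop}\label{Psym}
For each signed permutation $\pi$ there is an invertible operator $S$ on $\cH$,
independent of $u$, such that
\[
S\,K_a(u|\bar v)=K_a(u|\pi\bar v)\,S,\qquad
S\ket{\Omega(\bar v)}\in\CC\,\ket{\Omega(\pi\bar v)}.
\]
For $v_1\to v_1^{-1}$ one can take $S_0=K'_1(v_1^{-1})$, where site $1$ serves
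as the auxiliary space. In this case
\begin{equation}\label{S0}
S_0\ket\Omega=v_1^{-1}\tilde k^-(v_1^{-1})\Lambda'(v_1^{-1})\,
\ket\Omega\big|_{v_1\to v_1^{-1}}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat generators. For $v_1\to v_1^{-1}$, the two claims are
\eqref{RE} and \eqref{vac} for the shorter chain. For
$v_j\leftrightarrow v_{j+1}$, take $S=P_{j,j+1}R_{j,j+1}(v_{j+1}/v_j)$ and use
\eqref{YB} and \eqref{I1}. These operators are products of invertible matrices.
\end{proof}

The only gauged operator we need is
\begin{equation}\label{B}
B(u,y)=c(u)^{-1}\bra{y/u}_aK_a(u)\ket{yu}_a=G_++yW_--y^2G_- .
\end{equation}
It is a polynomial in $x$ of degree at most $N$. We write $B_\infty(y)$ for its
coefficient of $x^N$.

Put $v=v_1$ and insert \eqref{rec} in \eqref{B}. Using \eqref{I2} and then
\eqref{I3} for the first line, and \eqref{I1} and then \eqref{I3} for the
second, we get
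\begin{align}
\bra{qy/v}_1\,B(u,y)&=\big(x-x(v^{-1})\big)\,B'(u,qy)\,\bra{y/(qv)}_1,
\label{left}\\
B(u,y)\,\ket{y/(qv)}_1&=\big(x-x(v)\big)\,\ket{qy/v}_1\,B'(u,y/q).
\label{right}
\end{align}

\begin{prop}\label{PB}
Let $y$ be generic.
\begin{enumerate}
\item[(a)] $B(u,qy)B(w,y/q)=B(w,qy)B(u,y/q)$.
\item[(b)] $B_\infty(y)$ is invertible, and so is $B(u,y)$ unless $x$ is one of
the points $x(v_j^{\pm1})$.
\item[(c)] Let $V(x)$ be a rational function with values in $\cH$, regular at
$x_*=x(v_1^{-1})$. If $\bra{qy/v_1}_1V(x_*)=0$, then $B(u,y)^{-1}V(x)$ is
regular at $x_*$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Proposition \ref{Psym} gives $B(u,y)|_{v\to v^{-1}}S_0=S_0B(u,y)$. Place
this between $\bra{qyv}_1$ and $\ket{y/(qv)}_1$, and use \eqref{left} and
\eqref{right}. After cancelling $c(v^{-1})(x-x(v))$ we obtain (a) for $B'$, with
$w=v^{-1}$. The length of the chain is arbitrary, so (a) follows.

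(b) At site $1$, use the basis $\ket{y/(qv)},e_1$ in the source and the basis
$\ket{qy/v},e_1$ in the target. These bases do not depend on $u$, and
\eqref{left}, \eqref{right} say that
\begin{equation}\label{tri}
B(u,y)=\begin{pmatrix}\big(x-x(v)\big)B'(u,y/q)&*\\
0&\big(x-x(v^{-1})\big)B'(u,qy)\end{pmatrix}.
\end{equation}
For $N=0$, $B$ is the nonzero constant $\tau^2+\nu_-y-\tilde\tau^2y^2$. By
induction, $\det B(u,y)$ has degree exactly $N2^N$ in $x$ and vanishes only at
the points $x(v_j^{\pm1})$. Its coefficient of $x^{N2^N}$ is
$\det B_\infty(y)$.

(c) Solve the triangular system \eqref{tri} from the bottom. The lower
component of $V$ is $\bra{qy/v}_1V$, which is divisible by $x-x_*$. The
operators $B'$ are invertible at $x_*$ by (b), and $x_*\ne x(v)$.
\end{proof}

\section{MABA}\label{sM}

Fix an integer $m_0$ and set
\begin{gather*}
\tilde p=-\ii\frac{\tilde\kappa\xi}{\kappa\tilde\xi},\qquad
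\alpha=q^{1+m_0+2N}\tilde p,\qquad \beta=q^{1-m_0-2N}p,\\
\gamma_m=\alpha q^{-m}-\beta q^m,\qquad y_k=q^{1-2k}p .
\end{gather*}
The modified creation operator of \cite{ABGP}, denoted there by
$\mathscr B_{dl}$, and the Bethe vector with roots $\bar u=\{u_1,\dots,u_N\}$
are
\begin{gather*}
\mathscr B(u,m)=\frac{q\,u\,c(u)}{\gamma_{m+1}}\,B(u,\beta q^m),\\
\ket{\Psi(\bar u)}=\mathscr B(u_1,m_0+2N-2)\cdots\mathscr B(u_N,m_0)\ket\Omega.
\end{gather*}
Thus, with $C=\prod_{k=1}^Nq/\gamma_{m_0+2k-1}$,
\begin{equation}\label{Phi}
\ket{\Psi(\bar u)}=C\prod_{k=1}^Nu_kc(u_k)\,\ket{\Phi(\bar u)},\qquad
\ket{\Phi(\bar u)}=B(u_1,y_1)\cdots B(u_N,y_N)\ket\Omega .
\end{equation}
These vectors are symmetric in $\bar u$ by proposition \ref{PB}(a). We write
$\bar u_k=\bar u\setminus\{u_k\}$ and $x_k=x(u_k)$.

To state the result, define
\begin{gather*}
Q(u)=\prod_{k=1}^N\big(x(u)-x_k\big),\qquad
\phi(u)=\frac{b(q^2u^2)}{b(qu^2)},\qquad
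\psi(u)=\phi(u)\tilde k^+(u)\tilde k^-(u)\Lambda(u),\\
\chi=-\kappa^2\tau^2-\tilde\kappa^2\tilde\tau^2
-\kappa\tilde\kappa\tau\tilde\tau\,(\theta+\theta^{-1}),\qquad
\theta=q^{N+1}\frac{\xi\tilde\mu}{\tilde\xi\mu}.
\end{gather*}
The eigenvalue is $\Lambda^N=\Lambda^N_d+\Lambda^N_g$, where
\begin{align*}
\Lambda^N_d(u,\bar u)&=\frac{\psi(u)Q(q^{-1}u)+\psi(\hat u)Q(qu)}{Q(u)},\\
\Lambda^N_g(u,\bar u)&=\chi\,
\frac{c(u)c(\hat u)\Lambda(u)\Lambda(\hat u)}{Q(u)}.
\end{align*}
The unwanted terms involve $E^N=E^N_d+E^N_g$ and $\tilde F$, given by
\begin{equation}\label{E}
E^N_{d,g}(u_k,\bar u_k)=\lim_{u\to u_k}b(u_k/u)\Lambda^N_{d,g}(u,\bar u),\qquad
\tilde F(u,w)=\frac{w\,b(q^2u^2)}{u\,\phi(w)\big(x(u)-x(w)\big)}.
\end{equation}
The limits are written out in the appendix.

\begin{prop}[main result of \cite{ABGP}]\label{main}
The transfer matrix acts on the Bethe vector by
\begin{multline}\label{offt}
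t(u)\ket{\Psi(\bar u)}=\Lambda^N(u,\bar u)\ket{\Psi(\bar u)}\\
+\sum_{k=1}^N\tilde F(u,u_k)E^N(u_k,\bar u_k)\ket{\Psi(\{u,\bar u_k\})}.
\end{multline}
\end{prop}

In \cite{ABGP} this is deduced from the following identity. We do not need it
for \eqref{offt}, but the same method proves it.

\begin{prop}[{\cite[Proposition 4.1]{ABGP}}]\label{string}
Let $\hat\eta_{m_0}=q^{-1}\kappa^2\gamma_{m_0-1}\,\eta$, where
$\eta=(q^Nz-q^{2N+1}\tilde p)/(q^Nz-y_{N+1})$. Then
\begin{multline}\label{offB}
\hat\eta_{m_0}u^{-1}c(qu)\,\mathscr B(u,m_0+2N-2)\mathscr B(u_1,m_0+2N-4)
\cdots\mathscr B(u_N,m_0-2)\ket\Omega\\
=\Lambda_g^N(u,\bar u)\ket{\Psi(\bar u)}
+\sum_{k=1}^N\tilde F(u,u_k)E_g^N(u_k,\bar u_k)\ket{\Psi(\{u,\bar u_k\})}.
\end{multline}
\end{prop}

\section{Proof of the off-shell actions}\label{sP}

\subsection{Proof of proposition \ref{main}}

The function $\Lambda^N$ is even and invariant under $u\to\hat u$, so it is
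rational in $x$. The poles of $\phi$ at $qu^2=\pm1$ cancel in it. Indeed $dx/du$
vanishes there, so a pole in $x$ would be at least double in $u$. The finite
poles of $\Lambda^N$ are therefore at most simple poles at the $x_k$.

Consider the rational function
\begin{equation}\label{Z}
Z(x)=\frac{1}{c(u)c(qu)}\,B(u,y_1)^{-1}\big(t(u)-\Lambda^N(u,\bar u)\big)
\ket{\Phi(\bar u)} .
\end{equation}
By proposition \ref{PB}(b), its finite poles lie among the distinct points
$x(1)$, $x(\ii)$, $x(v_j^{\pm1})$ and $x_k$. Below we use the equality
$Q(q^{-1}u)=Q(u^{-1})$.

\smallskip
{\it Step 1: $Z$ vanishes at infinity.} By \eqref{tpol} and proposition
\ref{Pshape}, $t(u)/(q^2u^4x^N)$ tends to
$\kappa^2\tau^2+\tilde\kappa^2\tilde\tau^2$ as $u\to\infty$. Divided by the same
factor, the two terms of $\Lambda^N_d$ and the term $\Lambda^N_g$ tend to
\[
-\kappa\tilde\kappa\tau\tilde\tau\,\theta^{-1},\qquad
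-\kappa\tilde\kappa\tau\tilde\tau\,\theta,\qquad -\chi .
\]
By the definition of $\chi$ their sum is
$\kappa^2\tau^2+\tilde\kappa^2\tilde\tau^2$. Hence $t-\Lambda^N=O(x^{N+1})$.
Since $B^{-1}=O(x^{-N})$, we get $Z=O(x^{-1})$.

\smallskip
{\it Step 2: $Z$ is regular at $x(1)$ and $x(\ii)$.} Let $u^2=\pm1$. Then
$K^-(u)$ is a multiple of the identity or of $\sigma^z$, and \eqref{unit} gives
$K_a(u)=\Lambda(u)K^-_a(u)$. Therefore
\[
t(u)=(q+q^{-1})(\epsilon_+\pm\epsilon_-)(\nu_+\pm\nu_-)\Lambda(u)=\psi(u).
\]
We also have $\Lambda^N(u,\bar u)=\psi(u)$, because $\phi(\hat u)=c(u)=0$ and
$Q(u^{-1})=Q(u)$. So $t-\Lambda^N$ vanishes at both simple zeros of $c(u)c(qu)$.

\smallskip
{\it Step 3: $Z$ is regular at the points $x(v_j^{\pm1})$.} The function
$\Lambda^N$ is invariant under signed permutations of $\bar v$. By proposition
\ref{Psym}, $Z(x|\bar v)$ is thus a constant multiple of
$S^{-1}Z(x|\pi\bar v)$, and it suffices to treat the point $x(v_1^{-1})$.

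Put $w=v_1^{-1}$, and write $\ket{\Phi_w}$ for $\ket{\Phi(\bar u)}$ to show its
dependence on this parameter. Since $qy_1=p$, proposition \ref{PB}(c) reduces
our task to
\begin{equation}\label{goal}
\bra{pw}_1\,t(w)\ket{\Phi_w}=\Lambda^N(w,\bar u)\,\bra{pw}_1\ket{\Phi_w}.
\end{equation}
As $y_k/q=qy_{k+1}$, relation \eqref{left} carries $\bra{pw}_1$ through the $N$
creation operators. It ends with the scalar product
$\langle q^{-2N}pw|q^{N-1}zw\rangle$, which is proportional to $w$. Hence
\begin{equation}\label{comp}
\bra{pw}_1\ket{\Phi_w}=w\,Q(w)\ket\Theta,
\end{equation}
where $\ket\Theta$ is a vector on the sites $2,\dots,N$ that does not depend
on $w$.

Next, $R_{a1}(wv_1)=P_{a1}$, so \eqref{rec} becomes
$K_a(w)=R_{a1}(w^2)P_{a1}S_0$. We apply \eqref{Ip}, then proposition \ref{Psym}
with \eqref{S0}, and then \eqref{comp} with $w^{-1}$ in place of $w$:
\begin{align*}
\bra{pw}_1\,t(w)\ket{\Phi_w}
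&=w\,b(q^2w^2)\tilde k^+(w)\,\bra{p/w}_1S_0\ket{\Phi_w}\\
&=w^2\,b(q^2w^2)\tilde k^+(w)\tilde k^-(w)\Lambda'(w)\,
\bra{p/w}_1\ket{\Phi_{1/w}}\\
&=w\,\psi(w)\,Q(w^{-1})\ket\Theta .
\end{align*}
The last line uses $\Lambda(w)=b(qw^2)\Lambda'(w)$. Finally
$\Lambda(\hat w)=0$, so that $\Lambda^N(w,\bar u)=\psi(w)Q(w^{-1})/Q(w)$.
Together with \eqref{comp}, this proves \eqref{goal}.

\smallskip
{\it Step 4: partial fractions.} By steps 1--3, $Z$ is the sum of its polar
parts at the $x_k$. By \eqref{E}, the residue of $\Lambda^N$ at $x=x_k$ is
$-b(qu_k^2)E^N(u_k,\bar u_k)$. Therefore
\begin{equation}\label{pf}
Z(x)=\sum_{k=1}^N\frac{b(qu_k^2)\,E^N(u_k,\bar u_k)}{c(u_k)c(qu_k)\,(x-x_k)}\,
B(u_k,y_1)^{-1}\ket{\Phi(\bar u)} .
\end{equation}
Since $\ket{\Phi(\bar u)}$ is symmetric, we may put $u_k$ in the first position,
which shows that
\[
B(u,y_1)B(u_k,y_1)^{-1}\ket{\Phi(\bar u)}=\ket{\Phi(\{u,\bar u_k\})}.
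\]
Multiply \eqref{pf} by $c(u)c(qu)B(u,y_1)$ and restore the normalization
\eqref{Phi}. The coefficient of $E^N(u_k,\bar u_k)\ket{\Psi(\{u,\bar u_k\})}$
is then
\[
\frac{u_k\,c(qu)\,b(qu_k^2)}{u\,c(qu_k)\,(x-x_k)}=\tilde F(u,u_k),
\]
and we have obtained \eqref{offt}. \qed

\subsection{Proof of proposition \ref{string}}

Replace $t-\Lambda^N$ by $-\Lambda^N_g$ in \eqref{Z}. This gives
\[
Z_g(x)=\frac{\chi}{Q(u)}\prod_{j=1}^N\big(x-x(v_j)\big)\big(x-x(v_j^{-1})\big)\;
B(u,y_1)^{-1}\ket{\Phi(\bar u)} .
\]
By propositions \ref{PB}(c) and \ref{Psym}, $Z_g$ is regular at the points
$x(v_j^{\pm1})$. Its value at infinity is
$\chi B_\infty(y_1)^{-1}\ket{\Phi(\bar u)}$. Repeating step 4 with this constant
term shows that the right-hand side of \eqref{offB} equals
\begin{equation}\label{rhs}
-\chi\,c(u)c(qu)\,B(u,y_1)B_\infty(y_1)^{-1}\ket{\Psi(\bar u)} .
\end{equation}

By \eqref{B}, $B_\infty(y)=\tau^2+yW-\tilde\tau^2y^2$ with $W$ independent of
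$y$. By \eqref{vac}, $B(u,q^Nz)\ket\Omega=0$. So $\ket\Omega$ is an eigenvector
of $W$, and
\[
B_\infty(y)\ket\Omega=\omega(y)\ket\Omega,\qquad
\omega(y)=(q^Nz-y)(\tau^2q^{-N}z^{-1}+\tilde\tau^2y).
\]
The leading coefficient of proposition \ref{PB}(a) lets us move $B_\infty$ to
the right:
\[
B_\infty(y_1)\,B(u_1,y_2)\cdots B(u_N,y_{N+1})\ket\Omega
=\omega(y_{N+1})\ket{\Phi(\bar u)} .
\]
The left-hand side of \eqref{offB} is therefore \eqref{rhs} with $-\chi$
replaced by
\[
\kappa^2\eta\,\omega(y_{N+1})
=\kappa^2(q^Nz-q^{2N+1}\tilde p)(\tau^2q^{-N}z^{-1}+\tilde\tau^2q^{-2N-1}p).
\]
Expanding this product gives the four terms of $-\chi$. \qed

\section{Connection with the earlier proofs}\label{sC}

\subsection{Connection with the SoV proof}
The proof in \cite{ABGP} uses two families of dynamical operators, the exchange
relations of $\mathscr A$ and $\mathscr D$ with $\mathscr B$, and three
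summation identities. It then uses the SoV basis of \cite{FKN}, and the overlaps
of this basis with $\ket\Omega$, which rest on a recursion from \cite{ZLCYSW}.
None of these enters the proof above. What remains of the SoV is the triangular
form \eqref{tri}. Iterated, it displays the pseudo-eigenvalues of \cite{FKN} on
the diagonal, up to normalization, but we never diagonalize $B$.

\subsection{Connection with the residue proofs}
The closest antecedent of our argument is Cramp\'e's treatment of the totally
asymmetric exclusion process \cite{Cra1}, followed by \cite{Cra2} for the Gaudin
model and \cite{BSV} for the twisted XXX chain. These papers prove analogues of
\eqref{offB}, and our proof of proposition \ref{string} adapts their idea. They
obtain the rest of the off-shell equation from exchange relations. The new
points here are to put $t(u)-\Lambda^N(u,\bar u)$ inside the function that is
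expanded, and to reduce its regularity to the single identity \eqref{goal}.

\subsection{Connection with the ODBA}
The values of $t(u)$ at $u=1,\ii,\infty$ in steps 1 and 2 are among the
conditions from which the inhomogeneous T-Q equation was built in \cite{CYSW}.
The factorization of $t(u)$ at an inhomogeneity, used in step 3, is also known
\cite{CYSW,Vla}. The ODBA uses it to constrain the eigenvalues, whereas we apply
it to the off-shell vector.

\section{Conclusion}\label{sCon}

We have derived both off-shell actions of \cite{ABGP} from the Yang--Baxter and
reflection equations. In this derivation the homogeneous part of the eigenvalue
cancels the poles of $Z$ at the inhomogeneities, and the inhomogeneous part
cancels its value at infinity. The expansion \eqref{pf} also explains why the
Bethe equations $E^N=0$ can be read off from the residues of the eigenvalue. It
would be interesting to extend the argument to higher spin, where the creation
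operator has more singular points.

\appendix

\section{Local identities and functions}\label{App}

We list components in the order $11,12,21,22$, and use throughout
\begin{equation}\label{bb}
b(qu)=q\,b(u)+u^{-1}=q^{-1}b(u)+u .
\end{equation}

{\it Gauge vectors.} By \eqref{bb}, $R(u)$ maps the column $(quy^2,y,quy,1)$ to
$b(qu)(quy^2,qy,uy,1)$, and the row $(1,-quy,-y,quy^2)$ to
$b(qu)(1,-uy,-qy,quy^2)$. These are \eqref{I1} and \eqref{I2}. As a map from the
space $a$ to the space $b$, the left-hand side of \eqref{I3} is
\[
\begin{pmatrix}y\,(u\,b(qu)-1)&-uy^2b(u)\\ b(u)&y\,(u-b(qu))\end{pmatrix}
=b(u)\begin{pmatrix}quy\\1\end{pmatrix}\big(1,\,-y/q\big).
\]

{\it Crossing.} For any $2\times2$ matrix $X$, possibly with operator entries,
\[
X_a\,\mathsf s=(-X_{12},X_{11},-X_{22},X_{21}),\qquad
X_b\,\mathsf s=(X_{12},X_{22},-X_{11},-X_{21}).
\]
The first relation in \eqref{cross} thus reduces to $b(\hat u)=-b(qu)$ and
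$b(q\hat u)=-b(u)$. For $N=0$ the second reduces to
\begin{equation}\label{kk}
b(q^2u^2)c(u)=b(u^2)c(qu),\qquad b(qu^2)k(u)-k(u^{-1})=b(u^2)k(qu),
\end{equation}
where $k(u)$ is any linear combination of $u$ and $u^{-1}$. The last equality
follows from \eqref{bb}.

{\it Boundaries.} The two components of \eqref{Im} are
\[
\tilde k^-(u)=\nu_++\nu_-u^2+z^{-1}\tau^2c(u)
=\nu_++\nu_-u^{-2}+z\tilde\tau^2c(u),
\]
and they follow by expanding $\tilde k^-$. For \eqref{Ip}, we have
\[
\tr_a\big(X_aR_{a1}(u^2)P_{a1}\big)=
\begin{pmatrix}b(qu^2)X_{11}+X_{22}&b(u^2)X_{12}\\
b(u^2)X_{21}&X_{11}+b(qu^2)X_{22}\end{pmatrix}.
\]
By \eqref{bb}, $b(qu^2)k(qu)+k(\hat u)=b(q^2u^2)k(u)$ for $k$ as above. With the
first equality in \eqref{kk}, this shows that the trace equals
$b(q^2u^2)K^+(u/q)$ when $X=K^+(u)$. It remains to check
$\bra{pu}K^+(u/q)=u\tilde k^+(u)\bra{p/u}$. Its two components are
\[
\tilde k^+(u)=\epsilon_++\epsilon_-u^{-2}-p\kappa^2c(u)
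=\epsilon_++\epsilon_-u^2-p^{-1}\tilde\kappa^2c(u),
\]
and they follow by expanding $\tilde k^+$.

{\it The functions $E^N_d$ and $E^N_g$.} Let $Q_k(u)=Q(u)/(x(u)-x_k)$. The
limits in \eqref{E} are
\begin{align*}
E^N_d(u_k,\bar u_k)&=\frac{\phi(\hat u_k)\psi(u_k)Q_k(q^{-1}u_k)
-\phi(u_k)\psi(\hat u_k)Q_k(qu_k)}{Q_k(u_k)},\\
E^N_g(u_k,\bar u_k)&=-\chi\,
\frac{c(u_k)c(\hat u_k)\Lambda(u_k)\Lambda(\hat u_k)}{b(qu_k^2)\,Q_k(u_k)}.
\end{align*}
These are the expressions of \cite{ABGP}, where $Q(q^{-1}u)/Q(u)$, $Q(qu)/Q(u)$
and $1/Q(u)$ are written $f(u,\bar u)$, $h(u,\bar u)$ and $G(u,\bar u)$.

\end{document}
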